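\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\reals{\mathbb{R}}
\def\naturals{\mathbb{N}}
\def\A{{\cal A}}
\def\F{{\cal F}}
\def\M{{\cal M}}
\def\U{{\cal U}}
\def\V{{\cal V}}
\def\Y{{\cal Y}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Grothendieck function spaces with non-Grothendieck biduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A Banach space is a Grothendieck space if weak* convergent sequences in its dual converge weakly. We show that the bidual of a Grothendieck space need not be Grothendieck, thus settling a well-known open problem. More precisely, for every $k\ge0$, there is a rearrangement invariant Banach function space on $[0,1]$, with the Fatou property and a separable predual, whose dual of order $2r$ is Grothendieck if and only if $r<k$. The proof rests on a coupling theorem for higher order analogues of finitely additive measures. We also give a Grothendieck function space whose bidual contains a complemented copy of $\ell^1$, and we show that the annihilator of $L^\infty$ can make its first appearance in any prescribed odd dual of a function space.
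\end{abstract}

\noindent\textbf{Keywords.} Banach function spaces, Grothendieck spaces, higher duals, finitely additive measures
\newline
\newline
\noindent\textbf{AMS subject classification codes.} 46E30, 46B10, 46B42

\section{Introduction}

The dual of a Banach function space $\U$ is usually larger than its K\"othe dual $\Y$. Pennanen and Perkki\"o~\cite[Theorem~7]{pp} describe it as
\[
\U^*=\Y\oplus\M^s\oplus(L^\infty)^\perp,
\]
where $\M^s$ consists of purely finitely additive measures and $(L^\infty)^\perp$ is the annihilator of $L^\infty$. For $\U=L^\infty$, a central fact about the dual is Grothendieck's theorem~\cite{gro} that its weak* convergent sequences converge weakly. Banach spaces whose duals behave in this way are called {\em Grothendieck spaces}. They include many of the function spaces treated in \cite{pp}; see Leung~\cite{leu} for Orlicz spaces, Lotz~\cite{lot} for weak $L^p$, de Pagter and Sukochev~\cite{ps} for Marcinkiewicz spaces and \cite{ghx} for noncommutative versions of the latter.

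A basic question is whether the bidual of a Grothendieck space is again Grothendieck. It is among the open problems in the survey of Gonz\'alez and Kania~\cite{gk}, which continues the earlier survey of Diestel~\cite{die}. The answer is positive for $C(K)$-spaces by \cite{gro}, for $C^*$-algebras by Pfitzner's theorem~\cite{pfi} and for Orlicz spaces by \cite{leu}.

This paper answers the question in the negative, already within rearrangement invariant spaces with the Fatou property. In fact, it determines all the ways in which the property can be distributed over the even duals of a dual space $\U$. Since a dual space is complemented in its bidual, the numbers $r$ for which the dual of order $2r$ is Grothendieck form an initial segment of $\{0,1,2,\ldots\}$. The full segment is given by $L^\infty$. Our main result, Theorem~\ref{thm:main}, says that every finite segment occurs as well. In these spaces, the failure is not caused by a complemented copy of $\ell^1$, as all the odd duals are weakly sequentially complete. A second construction, without the Fatou property, shows that the bidual of a Grothendieck space can also contain such a copy.

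The results are tied to the third component of $\U^*$. When this component vanishes, $\U$ is Grothendieck exactly when the corresponding annihilator vanishes for the bidual too. We find that it may vanish for any given finite number of consecutive even duals and then appear.

The main tool is a coupling theorem. Two random finite sets of integers whose laws are elements of the dual of order $2r$ of $\ell^1$ can be coupled so that, far enough to the right, they alternate at most $r$ times. Our norms are sensitive to the number of alternations, and this lets them distinguish one dual from the next. Several ingredients are classical. The norms descend from the variation norm of James~\cite{jam}, and they are related to the lattice of Figiel, Ghoussoub and Johnson~\cite{fgj} that is mapped onto $c_0$ by an operator fixing no copy of $c_0$. The couplings are iterated limits in the manner of Arens~\cite{are}. Interlacing sets of integers were linked to iterated duals by Kalton~\cite{kal}. The passage from sequence spaces to rearrangement invariant spaces is the lacunary interpolation of Davis~\cite{dav}.

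Section~\ref{sec:linf} collects what is needed on Grothendieck spaces. Section~\ref{sec:int} introduces integration in higher duals and proves the coupling theorem. Section~\ref{sec:main} contains the main result and Section~\ref{sec:ex} gives examples. Section~\ref{sec:nec} returns to the annihilator of $L^\infty$.

\section{Weak* convergence in the dual of $L^\infty$}\label{sec:linf}

All spaces are real and $\naturals=\{1,2,\ldots\}$. We write $Z^{(m)}$ for the dual of order $m$ of a Banach space $Z=Z^{(0)}$ and $L^{(m)}$ for the adjoint of order $m$ of an operator $L$. Each $Z^{(m)}$ is regarded as a subspace of $Z^{(m+2)}$ through the canonical embedding into its bidual. Recall that quotients, and in particular complemented subspaces, of Grothendieck spaces are Grothendieck.

A {\em Banach function space} on a probability space $(\Omega,\F,P)$ is a Banach space $\U$ with continuous inclusions $L^\infty\subseteq\U\subseteq L^1$ such that $u\in\U$ and $|u'|\le|u|$ imply $u'\in\U$ and $\|u'\|\le\|u\|$. It has the {\em Fatou property} if its norm, extended by $+\infty$, is lower semicontinuous on $L^1$.

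We will use a vector-valued form of Grothendieck's theorem. Consider the inequality
\begin{equation}\label{eq:cl}
\|x+y\|^4+\|x-y\|^4\le8(\|x\|^4+\|y\|^4)\quad\forall x,y.
\end{equation}
It holds in $\reals$, $L^4$ and $L^{4/3}$, by Clarkson's inequalities. Results of the following kind are due to R\"abiger~\cite{rab} and Leung~\cite{leu}. The appendix gives a proof of this version.

\begin{theorem}\label{thm:linf}
If $G$ is the $\ell^\infty$-sum of a family of Banach spaces satisfying \eqref{eq:cl}, then $G^{(2r)}$ is Grothendieck for every $r\ge0$.
\end{theorem}

Let $(Q_n)_{n=1}^\infty$ be contractive projections on a Banach space $Z$ with $Q_nQ_m=Q_{\min\{n,m\}}$. Their adjoints of all orders will also be denoted by $Q_n$. We say that $(Q_n)$ {\em exhausts} $Z$ if $Q_nz\to z$ in norm for every $z\in Z$. A {\em block sequence} is a bounded sequence $(z^\nu)$ such that $z^\nu=(Q_{n_{\nu+1}}-Q_{n_\nu})z^\nu$ for some $n_1<n_2<\cdots$. Subsequences of block sequences are block sequences. The next lemma is standard.

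\begin{lemma}\label{lem:ex}
\begin{enumerate}
\item If $(Q_n)$ exhausts $Z$ and every block sequence in $Z$ is weakly null, then $(Q_n)$ exhausts $Z^*$.
\item If $(Q_n)$ exhausts $Z^{**}$ and every $Q_nZ$ is Grothendieck, then $Z$ is Grothendieck.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\|z^*-Q_nz^*\|>\epsilon$ for infinitely many $n$. For each such $n$, there is a $z$ in the unit ball with $\langle z-Q_nz,z^*\rangle>\epsilon$, and then an $n'>n$ with $\langle(Q_{n'}-Q_n)z,z^*\rangle>\epsilon$. This produces a block sequence which is not weakly null, so 1 holds.

As to 2, let $(\varphi^\nu)$ be weak* null in $Z^*$. Its restrictions to $Q_nZ$ are weak* null, hence weakly null, so $(Q_n\varphi^\nu)_{\nu=1}^\infty$ is weakly null in $Z^*$. Thus $\langle\varphi^\nu,Q_nz^{**}\rangle\to0$ for all $n$ and $z^{**}\in Z^{**}$. Since $(\varphi^\nu)$ is bounded and $Q_nz^{**}\to z^{**}$, we get $\langle\varphi^\nu,z^{**}\rangle\to0$.
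\end{proof}

\section{Integration in higher duals}\label{sec:int}

Given a nonempty set $A$, let $\M_0(A)$ be the convex hull of the unit vectors $\delta_a$ of $\ell^1(A)$. For $r\ge1$, let $\M_r(A)$ be the weak* closure of $\M_{r-1}(A)$ in $\ell^1(A)^{(2r)}$. This set is weak* compact. The elements of $\M_1(A)$ are the finitely additive probability measures on $A$.

A bounded function $g$ from $A$ to a Banach space $Z$ defines an operator $L_g:\ell^1(A)\to Z$ by $L_g\delta_a=g(a)$. For $\mu\in\M_r(A)$, we set
\[
\int g\,d\mu:=L_g^{(2r)}\mu\in Z^{(2r)}.
\]
The integral of a real-valued function is a real number, and we write $\mu(D):=\int1_Dd\mu$ for $D\subseteq A$.

\begin{lemma}\label{lem:int}
Let $r\ge0$ and let $g:A\to Z$ be bounded.
\begin{enumerate}
\item The integral is linear in $g$, and $\int Lg\,d\mu=L^{(2r)}\int g\,d\mu$ for every bounded operator $L$ defined on $Z$. If $r\ge1$, the integral is weak*-to-weak* continuous in $\mu$ and agrees on $\M_{r-1}(A)$ with the integral of order $r-1$.
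\item If $g$ is real-valued, then $\inf g\le\int g\,d\mu\le\sup g$. In general,
\[
\Big\|\int g\,d\mu\Big\|\le\int\|g\|d\mu.
\]
\item If the convex hull of $g(A)$ is a dense subset of the unit ball of $Z$, then $\{\int g\,d\mu\mid\mu\in\M_r(A)\}$ is norm dense in the unit ball of $Z^{(2r)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 lists basic properties of second adjoints. Parts 2 and 3 are clear for $r=0$ and follow in general by induction. Indeed, the inequalities in 2 define weak* closed sets of $\mu$, since dual norms are weak* lower semicontinuous. For $r\ge1$, the set in 3 is weak* compact and contains a dense subset of the unit ball of $Z^{(2r-2)}$, so it is the whole unit ball of $Z^{(2r)}$, by Goldstine's theorem.
\end{proof}

A {\em coupling} of $\mu\in\M_r(A)$ and $\lambda\in\M_r(B)$ is a $\pi\in\M_r(A\times B)$ whose {\em marginals} $\int\delta_a\,d\pi(a,b)$ and $\int\delta_b\,d\pi(a,b)$ equal $\mu$ and $\lambda$, respectively. By the first part of Lemma~\ref{lem:int}, we then have
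\begin{equation}\label{eq:marg}
\int[g(a)+h(b)]d\pi(a,b)=\int g\,d\mu+\int h\,d\lambda
\end{equation}
for all bounded $g:A\to Z$ and $h:B\to Z$.

For finite sets $s,t\subset\naturals$, let $\alt(s,t)$ be the greatest length of a sequence
\[
n_1<n_2<\cdots<n_l\quad\text{with}\quad n_1\in s,\ n_2\in t,\ n_3\in s,\ \ldots
\]
In particular, $\alt(s,t)=0$ exactly when $s$ is empty. A {\em random set} on $A$ will mean a mapping $S$ from $A$ to the subsets of $\naturals$ such that $\sup_{a\in A}|S(a)|<\infty$. It is essential below that $M$ does not depend on $B$, $S'$ or $\lambda$.

\begin{theorem}\label{thm:coup}
Let $r\ge0$, $\mu\in\M_r(A)$, $\epsilon>0$ and let $S$ be a random set on $A$. There is an $M\in\naturals$ such that, for every set $B$, every random set $S'$ on $B$ and every $\lambda\in\M_r(B)$, some coupling $\pi$ of $\mu$ and $\lambda$ satisfies
\[
\pi(\{(a,b)\mid\alt(S(a)\cap(M,\infty),S'(b))>r\})\le\epsilon.
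\]
\end{theorem}

\begin{proof}
The partial sums of the series $\sum_j\mu(\{a\mid j\in S(a)\})$ are bounded by $\sup_a|S(a)|$. We may thus choose $M$ so that
\begin{equation}\label{eq:tail}
\sum_{j>M}\mu(\{a\mid j\in S(a)\})<\epsilon/2.
\end{equation}
Fix $B$ and $S'$ and let $D\subseteq A\times B$ be the set in the statement. If $r=0$, then $D$ is the event that $S(a)$ meets $(M,\infty)$, so the product measure will do.

Let $r\ge1$ and assume the theorem for $r-1$. The set $\{\pi\in\M_r(A\times B)\mid\pi(D)\le\epsilon\}$ is weak* compact, and so is the set $\Gamma$ of the pairs of marginals of its elements. We have to show that $(\mu,\lambda)\in\Gamma$ for all $\lambda\in\M_r(B)$. Since $\Gamma$ is closed, it suffices to consider $\lambda\in\M_{r-1}(B)$.

Apply the induction hypothesis to $\lambda$, $S'$ and $\epsilon/2$, with the roles of $A$ and $B$ exchanged. It gives an $M'$ such that every $\mu'\in\M_{r-1}(A)$ has a coupling $\pi'\in\M_{r-1}(A\times B)$ with $\lambda$ for which $\pi'(D')\le\epsilon/2$, where
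\[
D':=\{(a,b)\mid\alt(S'(b)\cap(M',\infty),S(a))>r-1\}.
\]
Let $C:=\{a\mid S(a)\cap(M,M']\ne\emptyset\}$. We claim that
\[
D\subseteq(C\times B)\cup D'.
\]
Indeed, if $(a,b)\in D$, there are $M<n_1<\cdots<n_{r+1}$ belonging alternately to $S(a)$ and $S'(b)$. If $a\notin C$, then $n_1>M'$, and the sequence $n_2<\cdots<n_{r+1}$ shows that $(a,b)\in D'$.

It follows that $(\mu',\lambda)\in\Gamma$ for every $\mu'\in\M_{r-1}(A)$ with $\mu'(C)<\epsilon/2$. The last condition is weak* open and, by \eqref{eq:tail}, it is satisfied by $\mu$. Thus $\mu$ is a weak* limit of such $\mu'$, so $(\mu,\lambda)\in\Gamma$.
\end{proof}

\section{Higher duals of function spaces}\label{sec:main}

We first construct a sequence space with the desired duals and then transfer it to $[0,1]$. Fix an integer $k\ge0$ and let $T$ be the collection of all subsets of $\naturals$ with $k+2$ elements. A finite family $\Sigma\subset T$ is {\em admissible} if
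\begin{itemize}
\item[(S1)] distinct members of $\Sigma$ have distinct minima,
\item[(S2)] $\alt(s,t)\le k+2$ whenever $s,t\in\Sigma$ and $\min s<\min t$.
\end{itemize}
Singletons are admissible, and so are subfamilies of admissible families.

A function $a:T\to\reals$ is {\em elementary} if its support is admissible and $\sum_ta_t^2\le1$. The elementary functions form a solid set, so the gauge of their convex hull is a lattice norm on the finitely supported functions. It lies between the $\ell^2$- and the $\ell^1$-norm. The completion $\Lambda$ is a solid space of functions on $T$ in which the unit vectors $e_t$ form a $1$-unconditional basis. Its dual consists of the functions $x:T\to\reals$ for which
\begin{equation}\label{eq:norm}
\|x\|_{\Lambda^*}=\sup\Big\{\Big(\sum_{t\in\Sigma}x_t^2\Big)^{1/2}\ \Big|\ \Sigma\text{ admissible}\Big\}
\end{equation}
is finite.

The transfer to $[0,1]$ requires a vector-valued version. Let $K=(K_t)_{t\in T}$ be Banach spaces whose duals satisfy \eqref{eq:cl}, and let $\Lambda(K)$ be the Banach space of all $y\in\prod_tK_t$ with $(\|y_t\|)_{t\in T}\in\Lambda$, normed by the $\Lambda$-norm of this function. Taking $K_t=\reals$ gives back $\Lambda$. Let $\A$ be the set of $a\in\Lambda(K)$ with admissible support and $\sum_t\|a_t\|^2\le1$. By definition of the norm,
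\begin{equation}\label{eq:adm}
\|y\|^2\le\sum_t\|y_t\|^2\quad\text{whenever $\supp y$ is admissible}.
\end{equation}
The convex hull of $\A$ is dense in the unit ball. Indeed, if $y$ has finite support and $\|y\|<1$, we write $(\|y_t\|)_t$ as a convex combination of elementary functions and multiply each of these by $y_t/\|y_t\|$, with $0/0:=0$.

Let $Q_n$ be the multiplication by the indicator of $\{t\in T\mid\min t\le n\}$. The projections $Q_n$ exhaust $\Lambda(K)$, and they as well as their differences are contractive.

\begin{lemma}\label{lem:upper}
Let $r\le k$, $\epsilon>0$ and let $\varphi\in\Lambda(K)^{(2r)}$ be such that $Q_n\varphi=\varphi$ for some $n$. There is an $M$ such that
\[
\|\varphi+\psi\|\le(\|\varphi\|^2+1)^{1/2}+\epsilon
\]
whenever $\psi\in\Lambda(K)^{(2r)}$, $\|\psi\|\le1$ and $\psi=(Q_{n''}-Q_{n'})\psi$ for some $n''>n'\ge M$.
\end{lemma}

\begin{proof}
Let $c:=\|\varphi\|$ and $\eta:=\epsilon/(c+3)$. By Lemma~\ref{lem:int}, there is a $\mu\in\M_r(\A)$ with $\|\varphi-c\int a\,d\mu(a)\|\le\eta$. Applying $Q_n$ gives
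\[
\Big\|\varphi-\int cQ_na\,d\mu(a)\Big\|\le\eta.
\]
Let $S(a)$ be the union of the members of $\supp Q_na$. By (S1), $|S(a)|\le n(k+2)$, so $S$ is a random set. Take $M$ from Theorem~\ref{thm:coup} applied to $\mu$, $S$ and $\eta$. Increasing $M$ preserves the conclusion of the theorem, so we may assume that $M\ge n$.

Let $\psi$ be as in the statement and $R:=Q_{n''}-Q_{n'}$. As above, there is a $\lambda\in\M_r(\A)$ with $\|\psi-\int Rb\,d\lambda(b)\|\le\eta$. The union $S'(b)$ of the members of $\supp Rb$ is a random set contained in $(M,\infty)$. We get a coupling $\pi$ of $\mu$ and $\lambda$ such that
\begin{equation}\label{eq:good}
\alt(S(a)\cap(M,\infty),S'(b))\le r
\end{equation}
outside a set of $\pi$-measure at most $\eta$.

Assume that $(a,b)$ satisfies \eqref{eq:good} and let $s\in\supp Q_na$ and $t\in\supp Rb$. Then $\min s\le M<\min t$. If $n_1<\cdots<n_l$ belong alternately to $s$ and $t$ and $l\ge3$, then $n_3>n_2>M$, so \eqref{eq:good} gives $l-2\le r$. Hence $\alt(s,t)\le r+2\le k+2$. The support of $cQ_na+Rb$ is therefore admissible and, by \eqref{eq:adm},
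\[
\|cQ_na+Rb\|\le(c^2+1)^{1/2}.
\]
For all other pairs $(a,b)$, the left side is at most $c+1$. By \eqref{eq:marg} and Lemma~\ref{lem:int},
\[
\|\varphi+\psi\|\le2\eta+\int\|cQ_na+Rb\|d\pi(a,b)\le(c^2+1)^{1/2}+(c+3)\eta,
\]
as claimed.
\end{proof}

\begin{lemma}\label{lem:dense}
The projections $Q_n$ exhaust $\Lambda(K)^{(m)}$ for $m=0,\ldots,2k+2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ex} and induction on $m$, it suffices to show that block sequences in $\Lambda(K)^{(m)}$ are weakly null for $m\le2k+1$. We prove that every block sequence $(z^\nu)$ in the unit ball has, for each $N$, $N$ terms whose sum has norm at most $\sqrt{2N}$. This is enough, since a block sequence that is not weakly null has a subsequence on which some continuous linear functional stays above a positive constant.

If $m$ is even, then $m=2r$ with $r\le k$. Lemma~\ref{lem:upper} lets us pick the terms one at a time so that each of them increases the square of the norm of the sum by at most $2$.

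Let $m$ be odd and let $R_\nu:=Q_{n_{\nu+1}}-Q_{n_\nu}$ be such that $z^\nu=R_\nu z^\nu$. By \eqref{eq:adm}, $\sum_\nu\|R_\nu a\|^2\le1$ for all $a\in\A$. Thus $y\mapsto(R_1y,\ldots,R_Ny)$ is a contraction from $\Lambda(K)$ to the $\ell^2$-sum of $N$ copies of $\Lambda(K)$. Its adjoint of order $m$ maps $(z^1,\ldots,z^N)$ to $z^1+\cdots+z^N$, which therefore has norm at most $\sqrt N$.
\end{proof}

One step higher, the elements of the dual are rich enough to force more alternations than (S2) allows.

\begin{lemma}\label{lem:fail}
There exist $\varphi_1,\varphi_2,\ldots$ in the unit ball of $\Lambda^{(2k+2)}$ and $x\in\Lambda^{(2k+3)}$ such that $Q_m\varphi_n=0$ for $m<n$ and $\langle\varphi_n,x\rangle=1$ for all $n$.
\end{lemma}

\begin{proof}
Let $Z_i:=\Lambda^{(2k+2-2i)}$ for $i=0,\ldots,k+1$, so that $Z_{k+1}=\Lambda$ and $Z_i=Z_{i+1}^{**}$. Fix a free ultrafilter on $\naturals$. For $s=\{s_0<\cdots<s_i\}$, we define $\varphi_s\in Z_i$ by downward induction on $i$. If $i=k+1$, let $\varphi_s:=e_s$. Otherwise, let $\varphi_s$ be the weak* limit in $Z_{i+1}^{**}$ of $\varphi_{s\cup\{n\}}$ as $n\to\infty$ along the ultrafilter. By induction, $\|\varphi_s\|\le1$ and $Q_m\varphi_s=0$ for $m<s_0$.

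We claim that, for $i=0,\ldots,k+1$ and all positive integers $M_0<\cdots<M_{i-1}$, there is an $x$ in the unit ball of $Z_i^*$ such that $\langle\varphi_s,x\rangle=1$ for every $s=\{s_0<\cdots<s_i\}$ with
\begin{equation}\label{eq:box}
s_0\le M_0<s_1\le M_1<\cdots\le M_{i-1}<s_i.
\end{equation}
For $i=0$, condition \eqref{eq:box} is void, so the claim gives the lemma with $\varphi_n:=\varphi_{\{n\}}$.

Let $i=k+1$. If $s,t\in T$ both satisfy \eqref{eq:box} and $s_0<t_0$, then
\[
s_0<t_0<s_1<t_2<s_3<\cdots
\]
is an alternating sequence of length $k+3$. By (S1) and (S2), an admissible family thus contains at most one set satisfying \eqref{eq:box}. By \eqref{eq:norm}, the indicator function of the collection of these sets is the required $x$.

Assume the claim for $i+1$ and fix $M_0<\cdots<M_{i-1}$. For every large $M$, let $x_M\in Z_{i+1}^*$ be the functional corresponding to $M_0<\cdots<M_{i-1}<M$. If $s$ satisfies \eqref{eq:box} and $M\ge s_i$, then $\langle\varphi_{s\cup\{n\}},x_M\rangle=1$ for all $n>M$, and so $\langle\varphi_s,x_M\rangle=1$. Any weak* cluster point of $(x_M)$ in $Z_i^*=Z_{i+1}^{***}$ is then the required $x$.
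\end{proof}

\begin{theorem}\label{thm:seq}
The space $\Lambda(K)^{(2r+1)}$ is Grothendieck for $r<k$. The space $\Lambda^{(2r+1)}$ is not Grothendieck for $r\ge k$.
\end{theorem}

\begin{proof}
By (S1) and the Cauchy--Schwarz inequality, $\sum_t\|(Q_na)_t\|\le\sqrt n$ for all $a\in\A$. Hence
\[
\|y\|\le\sum_t\|y_t\|\le\sqrt n\|y\|\quad\forall y\in Q_n\Lambda(K),
\]
so $Q_n\Lambda(K)$ is isomorphic to an $\ell^1$-sum of spaces $K_t$. It follows that $Q_n\Lambda(K)^{(2r+1)}$ is isomorphic to the dual of order $2r$ of an $\ell^\infty$-sum of spaces $K_t^*$. By Theorem~\ref{thm:linf}, it is Grothendieck. If $r<k$, then $(Q_n)$ exhausts $\Lambda(K)^{(2r+3)}$, by Lemma~\ref{lem:dense}. The first claim now follows from Lemma~\ref{lem:ex}.

Let $(\varphi_n)$ be the sequence of Lemma~\ref{lem:fail}. It is not weakly null. For every $z\in\Lambda^{(2k+1)}$, however, Lemma~\ref{lem:dense} gives
\[
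|\langle z,\varphi_n\rangle|=|\langle z-Q_{n-1}z,\varphi_n\rangle|\le\|z-Q_{n-1}z\|\to0.
\]
Thus $\Lambda^{(2k+1)}$ is not Grothendieck. Being a dual space, it is complemented in $\Lambda^{(2r+1)}$ for every $r\ge k$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every integer $k\ge0$, there is a rearrangement invariant Banach function space $\U$ on $[0,1]$ such that
\begin{enumerate}
\item $\U$ has the Fatou property and is the dual of a separable rearrangement invariant space,
\item $\U^{(2r)}$ is Grothendieck if and only if $r<k$.
\end{enumerate}
In particular, for $k=1$, the space $\U$ is Grothendieck while $\U^{**}$ is not.
\end{theorem}

\begin{proof}
Let $P$ be the Lebesgue measure. Enumerate $T$ as $t^1,t^2,\ldots$ and set $\alpha_{t^j}:=2^{-j^2}$. Since $|i^2-j^2|\ge i+j$ for $i\ne j$, we have
\begin{equation}\label{eq:lac}
\sum_t\alpha_t\le1\quad\text{and}\quad\sum_t\sum_{s\ne t}\min\{\alpha_s/\alpha_t,\alpha_t/\alpha_s\}\le1.
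\end{equation}
For each $t\in T$, define an equivalent norm on $L^4$ by
\[
p_t(u):=\big(\alpha_t^4\|u\|_{L^4}^4+\alpha_t^{-4}\|u\|_{L^{4/3}}^4\big)^{1/4}.
\]
It satisfies \eqref{eq:cl}. The dual norm $p_t^\circ$ is an equivalent rearrangement invariant lattice norm on $L^{4/3}$ and, by H\"older's inequality,
\begin{equation}\label{eq:pol}
p_t^\circ(y)\le\min\{\alpha_t^{-1}\|y\|_{L^{4/3}},\alpha_t\|y\|_{L^4}\}.
\end{equation}
Let $K_t:=(L^{4/3},p_t^\circ)$ and
\[
\V:=\{y\in L^{4/3}\mid(p_t^\circ(y))_{t\in T}\in\Lambda\},\qquad\|y\|_\V:=\|(p_t^\circ(y))_{t\in T}\|_\Lambda.
\]
The space $\V$ is isometric to the closed subspace of $\Lambda(K)$ formed by the constant families. It is solid and rearrangement invariant and, by \eqref{eq:lac} and \eqref{eq:pol}, $L^4\subseteq\V\subseteq L^{4/3}$ with continuous inclusions.

Let $y\in\V$ and let $(A^\nu)$ be a decreasing sequence of measurable sets with $P(A^\nu)\to0$. Then $p_t^\circ(y1_{A^\nu})\le p_t^\circ(y)$ and $p_t^\circ(y1_{A^\nu})\to0$ for each $t$. Since $(e_t)$ is an unconditional basis of $\Lambda$, this gives $\|y1_{A^\nu}\|_\V\to0$. Hence $L^\infty$, and with it $L^4$, is dense in $\V$, so $\V$ is separable. By \cite[Theorem~7]{pp}, the same continuity property implies that $\V^*$ is the K\"othe dual
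\[
\U:=\{u\in L^1\mid\|u\|_\U<\infty\},\qquad\|u\|_\U:=\sup\{E[uy]\mid y\in L^\infty,\ \|y\|_\V\le1\}.
\]
This norm is lower semicontinuous on $L^1$. It is rearrangement invariant, being associate to a rearrangement invariant norm; see \cite[Section~2.4]{bs}. This proves 1.

We show next that $\Lambda$ embeds into $\V$. Choose disjoint sets $A_t\subset[0,1]$ with $P(A_t)=\alpha_t^4$ and let $h_t:=\alpha_t^{-2}1_{A_t}$. Then
\[
\|h_t\|_{L^4}=\alpha_t^{-1},\quad\|h_t\|_{L^{4/3}}=\alpha_t,\quad E[h_t^2]=1,\quad p_t(h_t)=2^{1/4}.
\]
Let $c:T\to\reals$ have finite support and let $y:=\sum_sc_sh_s$. Since $E[h_ty]=c_t$, we get, using \eqref{eq:pol} for the upper bound,
\[
2^{-1/4}|c_t|\le p_t^\circ(y)\le|c_t|+\|c\|_{\ell^\infty}\sum_{s\ne t}\min\{\alpha_s/\alpha_t,\alpha_t/\alpha_s\}.
\]
The norm of $\Lambda$ lies between those of $\ell^\infty$ and $\ell^1$, so \eqref{eq:lac} yields
\[
2^{-1/4}\|c\|_\Lambda\le\|y\|_\V\le2\|c\|_\Lambda.
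\]

We thus have isomorphic embeddings $\Lambda\to\V\to\Lambda(K)$. Their adjoints of order $2r+1$ are surjections
\[
\Lambda(K)^{(2r+1)}\to\U^{(2r)}\to\Lambda^{(2r+1)},
\]
so 2 follows from Theorem~\ref{thm:seq}.
\end{proof}

The dual of a Grothendieck space is weakly sequentially complete. Our spaces keep this necessary condition at every level.

\begin{remark}\label{rem:wsc}
All odd duals of the space $\U$ constructed above are weakly sequentially complete. In particular, no even dual of $\U$ contains a complemented copy of $\ell^1$.
\end{remark}

\begin{proof}
The norms \eqref{eq:norm} and $p_t$ are $4/3$-convex with constant one. By the duality of convexity and concavity \cite[Proposition~1.d.4]{lt2}, $\Lambda$ and $K_t$ are $4$-concave with constant one, and then so is $\V$. By the same duality, every even dual of $\V$ is $4$-concave. Such a lattice contains no copy of $c_0$, so it is weakly sequentially complete; see \cite[Theorem~1.c.4]{lt2}. A complemented copy of $\ell^1$ in $\U^{(2r)}$ would give a copy of $\ell^\infty$ in $\U^{(2r+1)}$.
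\end{proof}

\section{Examples}\label{sec:ex}

The first two cases of Theorem~\ref{thm:seq} are easy to write down.

\begin{example}[Pairs and triples]
For $k=0$, the set $T$ consists of the pairs $\{n<m\}$, and a family is admissible when the intervals $(n,m)$ are disjoint. Thus \eqref{eq:norm} is a quadratic variation norm, and $\Lambda^*$ is a $2$-convex dual lattice that is not Grothendieck.

For $k=1$, the set $T$ consists of triples. Two triples $s$ and $t$ with $\min s<\min t$ may belong to the same admissible family unless there are $n_1<n_2<n_3<n_4$ with $n_1,n_3\in s$ and $n_2,n_4\in t$. In this case, $\Lambda^*$ is Grothendieck and its bidual is not.
\end{example}

\begin{remark}\label{rem:weight}
Let $X\subseteq\ell^\infty(T)$ be a solid Banach lattice of functions on a countable set $T$ and let $w\in X$ be strictly positive. If $P$ is a strictly positive probability on $T$ with $E[1/w]<\infty$, then $\{u\mid wu\in X\}$, with the norm $\|wu\|_X$, is a Banach function space isometric to $X$.
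\end{remark}

The next example contrasts with Remark~\ref{rem:wsc}. Every separable quotient of a Grothendieck space is reflexive, whereas here every separable Banach space is a quotient of the bidual. By Remark~\ref{rem:weight}, the space may be regarded as a Banach function space.

\begin{example}[A complemented $\ell^1$ in the bidual]\label{ex:l1}
For a real function $f$ on $\{(i,j)\in\naturals^2\mid i<j\}$, let
\[
v(f):=\sup\Big(\sum_l\Big(\sum_{i=a_l}^{b_l}\max_{b_l<j\le c_l}|f(i,j)|\Big)^2\Big)^{1/2},
\]
where the supremum is over finite sequences $a_1\le b_1<c_1<a_2\le b_2<c_2<\cdots$ in $\naturals$, and let
\[
\rho(f):=\Big(\sum_i4^i\limsup_{j\to\infty}|f(i,j)|^2\Big)^{1/2}.
\]
Let $Q_n$ be the multiplication by $1_{\{i\le n\}}$ and let $Z$ be the space of those $f$ for which $\|f\|:=v(f)+\rho(f)$ is finite and $\|f-Q_nf\|\to0$. Then $Z$ is a Grothendieck space and $Z^{**}$ contains a complemented copy of $\ell^1$.
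\end{example}

\begin{proof}
The function $v$ dominates the supremum norm and agrees with it on functions supported by a single row $\{i=n\}$. The norm $v+\rho$ is lower semicontinuous for uniform convergence. It follows that $Z$ is a solid Banach lattice and that each $Q_nZ$ is isomorphic to $\ell^\infty$.

If $f$ is supported by $\{j\le n\}$ and $g$ by $\{i>n\}$, then
\begin{equation}\label{eq:orth}
v(f+g)^2=v(f)^2+v(g)^2.
\end{equation}
Indeed, a triple $(a_l,b_l,c_l)$ gets no contribution from $f$ if $b_l\ge n$ and none from $g$ if $b_l\le n$, which gives ``$\le$''. Conversely, $v(f)$ can be computed with triples in $[1,n]$ and $v(g)$ with triples in $(n,\infty)$, and two such sequences can be concatenated.

Let $Z_0$ be the closure in $Z$ of the finitely supported functions. Its norm is $v$. Up to small perturbations, every block sequence in $Z_0$ has a subsequence whose terms are separated as in \eqref{eq:orth}, so block sequences are weakly null. By Lemma~\ref{lem:ex}, $(Q_n)$ exhausts $Z_0^*$. Since $Q_nZ_0$ is $c_0$ with an equivalent norm, the coordinate functionals span a dense subspace of $Z_0^*$. The unit vectors are thus a shrinking basis of $Z_0$, and
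\[
Z_0^{**}=\{f\mid v(f)<\infty\};
\]
see \cite[Proposition~1.b.2]{lt1}. For $f\in Z_0^{**}$, \eqref{eq:orth} gives
\[
v(f-Q_nf)^2\le v(f)^2-v(f1_{\{j\le n\}})^2\to0,
\]
so $(Q_n)$ exhausts $Z_0^{**}$.

Let $f\in Q_nZ$ for some $n$. Removing finitely many entries of $f$ shows that
\[
\rho(f)\le\operatorname{dist}(f,Z_0)\le\sum_i\limsup_{j\to\infty}|f(i,j)|+\rho(f)\le2\rho(f).
\]
Hence $Z/Z_0$ is isomorphic to the $\ell^2$-sum of countably many copies of $\ell^\infty/c_0$, with $Q_n$ inducing the projection onto the first $n$ summands. In particular, $(Q_n)$ exhausts $(Z/Z_0)^{**}$.

The contractive inclusion $Z\subseteq Z_0^{**}$ extends each functional on $Z_0$ to $Z$. This defines an operator $L:Z_0^*\to Z^*$ which is a right inverse of the restriction map and commutes with the $Q_n$. Together with the second adjoint of the quotient map, $L^*$ gives an isomorphism
\[
Z^{**}\cong Z_0^{**}\oplus(Z/Z_0)^{**}
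\]
that commutes with the $Q_n$. Thus $(Q_n)$ exhausts $Z^{**}$, and $Z$ is Grothendieck, by Lemma~\ref{lem:ex}.

Given $\gamma\in\ell^1$, the function $f(i,j):=\gamma_i$ satisfies $v(f)\le\|\gamma\|_{\ell^1}$. Given $f\in Z_0^{**}$, let $\gamma_i$ be the limit of $f(i,j)$ in $j$ along a fixed free ultrafilter. The single triple $(1,b,c)$ with $c\to\infty$ shows that $\sum_{i\le b}|\gamma_i|\le v(f)$ for every $b$. These two contractions factor the identity of $\ell^1$ through $Z_0^{**}$, which is complemented in $Z^{**}$.
\end{proof}

\section{On necessity of density in the bidual}\label{sec:nec}

The Grothendieck property was verified above by approximating the elements of the bidual. The following elementary criterion shows that such an approximation is also necessary.

\begin{lemma}\label{lem:nec}
Let $G$ be a Grothendieck space and let $J:G\to Z$ be a bounded operator with dense range. Then $Z$ is Grothendieck if and only if $J^{**}$ has norm dense range.
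\end{lemma}

\begin{proof}
If $(\varphi^\nu)$ is weak* null in $Z^*$, then $(J^*\varphi^\nu)$ is weakly null, so $(\varphi^\nu)$ tends to zero on the range of $J^{**}$. This gives the sufficiency.

Assume that $Z$ is Grothendieck and let $z^{**}\in Z^{**}$ and $\epsilon>0$. There is a $c\ge0$ such that
\[
\langle\varphi,z^{**}\rangle\le\epsilon\|\varphi\|+c\|J^*\varphi\|\quad\forall\varphi\in Z^*.
\]
Otherwise, there would be unit vectors $\varphi^\nu$ with $\|J^*\varphi^\nu\|\to0$ and $\langle\varphi^\nu,z^{**}\rangle>\epsilon$. Since $J$ has dense range, they would be weak* null without being weakly null. The Hahn--Banach theorem, applied to the graph of $J^*$ in $Z^*\times G^*$, now gives a $g^{**}\in G^{**}$ with $\|z^{**}-J^{**}g^{**}\|\le\epsilon$.
\end{proof}

Let $\U$ be a Banach function space and $J:L^\infty\to\U$ the inclusion. Let
\[
N_r:=\ker J^{(2r+1)}\subseteq\U^{(2r+1)}
\]
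be the annihilator of the image of $(L^\infty)^{(2r)}$ in $\U^{(2r)}$. Then $N_0=(L^\infty)^\perp$ is the third component of $\U^*$, and $N_0\subseteq N_1\subseteq\cdots$.

\begin{corollary}
A Banach function space with $N_0=\{0\}$ is Grothendieck if and only if $N_1=\{0\}$. For every $k\ge0$, there is a Banach function space with the Fatou property such that $N_r=\{0\}$ if and only if $r\le k$.
\end{corollary}

\begin{proof}
The first claim is Lemma~\ref{lem:nec} with $G=L^\infty$. For the second, apply Remark~\ref{rem:weight} to $X=\Lambda^*$ and $w_t=2^{-\min t}$. The resulting space $\U$ has the Fatou property, by \eqref{eq:norm}. Since $Q_n\Lambda^*\subseteq wL^\infty$, Lemma~\ref{lem:dense} gives $N_0=\{0\}$. All even duals of $L^\infty=\ell^\infty(T)$ are Grothendieck, by Theorem~\ref{thm:linf}. Thus, whenever $N_r=\{0\}$, Lemma~\ref{lem:nec} says that $N_{r+1}=\{0\}$ if and only if $\U^{(2r)}$ is Grothendieck. By Theorem~\ref{thm:seq}, this happens exactly when $r<k$.
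\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Theorem~\ref{thm:linf}]
Let $G$ be the $\ell^\infty$-sum of spaces $(H_i)_{i\in I}$ satisfying \eqref{eq:cl}. For $\varphi\in G^*$, the formula
\[
m_\varphi(A):=\sup\{\langle1_Ax,\varphi\rangle\mid\|x\|\le1\}
\]
defines a finitely additive measure on the subsets of $I$ with total mass $\|\varphi\|$. Partitioning $I$ into finitely many sets on which $\|x_i\|$ is nearly constant, we get
\[
|\langle x,\varphi\rangle|\le\int\|x_i\|dm_\varphi(i)\quad\forall x\in G.
\]

Let $(\varphi^\nu)$ be weak* null and $m^\nu:=m_{\varphi^\nu}$. We claim that $\sup_\nu m^\nu(A^j)\to0$ for every disjoint sequence $(A^j)$. If not, then after passing to subsequences, there are $\epsilon>0$ and unit vectors $x^\nu$ supported by $A^\nu$ with $\langle x^\nu,\varphi^\nu\rangle>\epsilon$. The pointwise sum $c\mapsto\sum_jc_jx^j$ is an operator from $\ell^\infty$ to $G$, and composing the $\varphi^\nu$ with it gives a weak* null sequence in $(\ell^\infty)^*$. By Phillips' lemma, the restrictions of such a sequence to $c_0$ tend to zero in norm. This is a contradiction.

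Regard the $m^\nu$ as Radon measures on the Stone--\v Cech compactification of $I$. By regularity, the claim extends from disjoint clopen sets to disjoint open sets, so $\{m^\nu\}$ is relatively weakly compact, by Grothendieck's criterion~\cite{gro}. By the Dunford--Pettis theorem, the densities of the $m^\nu$ with respect to $m:=\sum_\nu2^{-\nu}m^\nu$ are uniformly integrable. Given $\epsilon>0$, H\"older's inequality then gives a constant $c$ such that
\[
|\langle x,\varphi^\nu\rangle|\le cq(x)+\epsilon\|x\|\quad\forall x\in G,\ \nu\in\naturals,
\]
where $q(x):=(\int\|x_i\|^4dm(i))^{1/4}$. By the Hahn--Banach theorem, every $\varphi^\nu$ lies within distance $\epsilon$ of the set $C:=\{\psi\in G^*\mid|\psi|\le cq\}$. The seminorm $q$ satisfies \eqref{eq:cl}, so the associated Banach space is uniformly convex and hence reflexive. The set $C$ is a continuous linear image of a ball in its dual, so $C$ is weakly compact. Since $\epsilon$ was arbitrary, $\{\varphi^\nu\}$ is relatively weakly compact. Being weak* null, the sequence is weakly null. Thus $G$ is Grothendieck.

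Let $Z$ be any Banach space. Let $D$ be the directed set of pairs $(F,n)$, where $F\subset Z^*$ is finite and $n\in\naturals$, and fix an ultrafilter containing the tails of $D$. By Goldstine's theorem, the weak* limit along the ultrafilter maps $\ell^\infty(D;Z)$ onto $Z^{**}$. If $Z$ is a quotient of an $\ell^\infty$-sum $G'$ of spaces satisfying \eqref{eq:cl}, then $\ell^\infty(D;Z)$, and so $Z^{**}$, is a quotient of $\ell^\infty(D;G')$, which is again such a sum. By induction, every $G^{(2r)}$ is a quotient of a Grothendieck space.
\end{proof}

\end{document}
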